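# The sharp Balian–Low theorem on locally compact abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every second countable locally compact abelian group $G$ and every lattice $\Delta\subset G\times\widehat G$, we determine the least number of windows in the Feichtinger algebra that generate a Gabor frame over $\Delta$. It depends only on the covolume of $\Delta$, the index $[\Delta:\Delta\cap\Delta^\circ]$, and the dimension $d$ of the vector part of $G$. We also prove the strict density inequality for arbitrary point sets whenever $d\ge1$.

## 1. Introduction

Let $G$ be a second countable locally compact abelian (LCA) group, written additively. By the structure theorem,
$$G=\mathbb R^d\times H,$$
where $H$ has a compact open subgroup $K$. The integer $d$ depends only on $G$.

Give $\Xi=G\times\widehat G$ the product of a Haar measure and its dual measure, and put $\pi(x,\omega)f(t)=\omega(t)f(t-x)$. We call $g_1,\dots,g_k$ *frame windows* for $Y\subset\Xi$ if $(\pi(z)g_j)_{z\in Y,\,j\le k}$ is a frame for $L^2(G)$. We write $S_0(G)$ for the Feichtinger algebra.

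For a lattice $\Delta\subset\Xi$, the adjoint lattice $\Delta^\circ$ consists of those $z$ for which $\pi(z)$ commutes with $\pi(\Delta)$. Following [ETV], put
$$n(\Delta)=[\Delta:\Delta\cap\Delta^\circ]^{1/2}\in[1,\infty].$$

### Previous results

*General LCA groups.* Enstad [En] proved that, for a lattice $\Lambda\subset G$, the lattice $\Lambda\times\Lambda^\perp$ has no frame window in $S_0(G)$ if and only if a certain line bundle $E_{G,\Lambda}$ is nontrivial. He verified this for $\mathbb Z[1/p]\subset\mathbb R\times\mathbb Q_p$, going beyond the compactly generated groups treated in [KK].

The strongest general result that I know is due to Enstad, Jakobsen, Luef and Omland [EJLO]. If $d\ge1$, no lattice of covolume $1$ has a frame window in $S_0(G)$. If $d=0$, every lattice of the form $\Lambda\times\Lambda^\perp$ has one.

*The group $\mathbb R^d$.* Here the lattice problem has been solved. Jakobsen and Luef [JLu] proved existence when $n(\Delta)=\infty$ and $\operatorname{vol}\Delta<1$. Enstad, Thiel and Vilalta [ETV] gave a sufficient condition when $n(\Delta)<\infty$. De Dios Pont, Liehr and Taylor [DLT] found obstructions at covolumes below $1$. Caragea and Pfander [CP] (see also [CKP]) proved that the condition of [ETV] is necessary, for any number of windows.

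*Arbitrary point sets.* Strict density inequalities are known for $\mathbb R^d$ [AFK, GOR], for homogeneous groups [GRRV], and for simply connected nilpotent Lie groups [EV]. These results do not cover groups such as $\mathbb R\times\mathbb Q_p$, and [EJLO] treats only lattices.

### New results

Let $\phi(x,h)=\mathrm{const}\cdot e^{-\pi|x|^2}1_K(h)$, normalized in $L^2(G)$. Let $\mathcal D$ be the space of finite linear combinations of the functions $\pi(z)\phi$. Its elements are Schwartz–Bruhat functions.

**Theorem A.** *Let $\Delta\subset G\times\widehat G$ be any lattice and let $k\ge1$. The following are equivalent.*

1. *$\Delta$ has $k$ frame windows in $S_0(G)$.*
2. *$\Delta$ has $k$ frame windows in $\mathcal D$.*
3. *$\operatorname{vol}\Delta\le k$ and, with the convention $\infty\cdot0=0$,*
$$n(\Delta)\,(k-\operatorname{vol}\Delta)\ \ge\ d .$$

Thus the least number of windows is $\lceil\operatorname{vol}\Delta+d/n(\Delta)\rceil$ if $n(\Delta)<\infty$ or $d=0$. Otherwise it is $\lfloor\operatorname{vol}\Delta\rfloor+1$.

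**Corollary.**

(a) *For every lattice $\Lambda\subset G$, the least number of continuous sections of $E_{G,\Lambda}$ without a common zero is exactly $d+1$.*

(b) *If $d=0$, every lattice of covolume at most $1$ has a tight frame window in $\mathcal D$. At covolume $1$ there is an orthonormal basis with window in $\mathcal D$.*

(c) *If $d=1$, for example if $G=\mathbb R\times\mathbb Q_p$, a lattice has a frame window in $S_0(G)$ if and only if its covolume is less than $1$.*

(d) *Let $G$ be the adele group of a number field of degree $d$. The least number of frame windows in $S_0(G)$ is $d+1$ if $\Delta=\Delta^\circ$, and $\lfloor\operatorname{vol}\Delta\rfloor+1$ otherwise.*

By (d), the converse of the Balian–Low theorem holds over the adeles of every number field, although it fails on $\mathbb R^d$ for $d\ge2$.

For $Y\subset\Xi$ define the lower Beurling density by
$$D^-(Y)=\sup_F\ \inf_{z\in\Xi}\frac{\#(Y\cap(z+F))}{|F|},$$
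where $F$ runs over compact sets of positive measure. By averaging over translates of $F$, this agrees with the usual definition through balls or Følner sets.

**Theorem B.** *If $d\ge1$ and a set $Y\subset\Xi$ has a frame window in $S_0(G)$, then $D^-(Y)>1$.*

The hypothesis $d\ge1$ is necessary, by Gröchenig's orthonormal bases [Gr].

For $G=\mathbb R^d$, Theorem A is the classification in [CP], and Theorem B is in [AFK]. The new content is that both hold on every $G$. In particular, Theorem A determines exactly when windows exist at every covolume, whereas the Balian–Low theorems of [En] and [EJLO] concern covolume $1$.

### The main difficulty

When $n(\Delta)<\infty$, a frame window is a matrix-valued section that has full rank everywhere on a compact space $X$. For $G=\mathbb R^d$ one has $\dim X=2d$, and a dimension count gives the sharp existence result [ETV]. For general $G$, the dimension of $X$ can be arbitrarily large or infinite. The dimension count then fails, and vanishing of Chern classes does not by itself produce a section.

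Here is an example. Let $\Delta_0=\{(x,\omega_x):x\in\mathbb Z^2\}\subset\mathbb Z^2\times\mathbb T^2$, where $\omega_x(y)=(-1)^{x_1y_2}$. For $G=\mathbb R^d\times\mathbb Z^{2m}$ take
$$\Delta=(\mathbb Z^{2d-1}\times\tfrac12\mathbb Z)\times\Delta_0^m .$$
Then $\operatorname{vol}\Delta=\frac12$ and $n(\Delta)=2^{m+1}$. The dimension count gives a window when $2^m\ge d+m$. Theorem A says that one exists exactly when $2^m\ge d$.

In Section 6 we show that all the extra directions of $X$ act through a torus of diagonal operators. We then degenerate the variety of singular matrices to a torus-invariant variety of the same dimension. After this, only $2d$ real parameters matter.

## 2. Preliminaries

Put $\sigma((x,\omega),(y,\tau))=\overline{\tau(x)}$ and $e(z,w)=\sigma(z,w)\overline{\sigma(w,z)}$. Then
$$\pi(z)\pi(w)=\sigma(z,w)\pi(z+w)=e(z,w)\pi(w)\pi(z).$$
The alternating bicharacter $e$ identifies $\Xi$ with its dual. Write $S^\circ$ for the annihilator of $S$. For closed subgroups we have $S^{\circ\circ}=S$, $\widehat S=\Xi/S^\circ$ and $(S\cap S')^\circ=\overline{S^\circ+S'^\circ}$.

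Let $\Delta$ be a lattice. Then $\Delta^\circ$ is a lattice of covolume $1/\operatorname{vol}\Delta$. If $N$ is an open subgroup, then $\Delta\cap N$ is a lattice in $N$, the index of $\Delta+N$ is finite, and
$$\operatorname{vol}\Delta=[\Xi:\Delta+N]\operatorname{vol}_N(\Delta\cap N).\tag{2.1}$$
The image of a lattice in a quotient by a compact subgroup is again a lattice.

Write $\Xi=V\times(H\times\widehat H)$ with $V=\mathbb R^{2d}$, and set
$$L=K\times K^\perp\subset H\times\widehat H,\qquad O=V+L .$$
The group $L$ is compact, $O$ is open, and $O^\circ=L$. The set $[0,1]^{2d}\times L$ has measure $1$.

The function $\sigma$ equals $1$ on $L\times O$ and on $O\times L$. Hence $\pi|_L$ is an ordinary representation, and it commutes with $\pi(O)$. Since $\pi(l)\pi(z)\phi=e(l,z)\pi(z)\phi$ for $l\in L$,
$$\mathcal D=\bigoplus_{\chi\in\widehat L}\mathcal D_\chi,\qquad \mathcal D_\chi=\{f\in\mathcal D:\pi(l)f=\chi(l)f\text{ for all }l\in L\}.$$
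Each $\mathcal D_\chi$ is invariant under $\pi(O)$.

We use the following standard facts [Ja, JLe, JLu].

**(F1)** $S_0=S_0(G)$ is a Banach space, continuously and densely embedded in $L^2(G)$. The operators $\pi(z)$ act on it isometrically and strongly continuously, and $\mathcal D$ is dense in it. For $f\in\mathcal D$, the map $v\mapsto\pi(v)f$ from $V$ to $S_0$ is smooth, because $\mathcal S(\mathbb R^d)$ embeds continuously in $S_0(\mathbb R^d)$.

**(F2)** For a lattice $\Delta$, put $C_gf=(\langle f,\pi(\delta)g\rangle)_{\delta\in\Delta}$. Then
$$\|C_gf\|_{\ell^1}\lesssim\|g\|_{S_0}\|f\|_{S_0},\qquad \|C_gf\|_{\ell^2}\lesssim\|g\|_{S_0}\|f\|_2 .$$

**(F3)** For $f,g,h\in S_0$, with absolute convergence in $S_0$,
$$\sum_{\delta\in\Delta}\langle f,\pi(\delta)g\rangle\pi(\delta)h=\frac1{\operatorname{vol}\Delta}\sum_{\mu\in\Delta^\circ}\langle h,\pi(\mu)g\rangle\pi(\mu)f .$$

By (F2), the $k$-tuples of frame windows for $\Delta$ form an open subset of $S_0^k$. Since $\mathcal D$ is dense, (1) and (2) of Theorem A are equivalent. Sections 3–7 treat the case $k=1$.

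## 3. The case $d=0$

The following matching argument is in the spirit of the common fundamental domains of Han and Wang [HW].

**Proposition 3.1.** *If $d=0$ and $\operatorname{vol}\Delta\le1$, there is a nonzero $g\in\mathcal D$ such that $\pi(\Delta)g$ is a tight frame with bound $\|g\|_2^2/\operatorname{vol}\Delta$.*

*Proof.* Here $L$ is open, $L=L^\circ$, and $\langle\phi,\pi(z)\phi\rangle=1_L(z)$. Put $P=\Delta+L$ and $Q=\Delta^\circ+L$. Since $Q^\circ=\Delta\cap L$, formula (2.1) gives
$$\operatorname{vol}\Delta=\frac{[\Xi:P]}{\#(\Delta\cap L)}=\frac{[\Xi:P]}{[\Xi:Q]} .$$
So each coset of $P+Q$ contains at most as many $P$-cosets as $Q$-cosets. Inside it, every $P$-coset meets every $Q$-coset. We can therefore choose a set $J$ of representatives of $\Xi/P$ whose elements are distinct modulo $Q$.

Put $g=\sum_{x\in J}\pi(x)\phi$. Its terms are orthonormal, so $g\neq0$. Let $0\ne\mu\in\Delta^\circ$. The number $\langle\pi(x)\phi,\pi(\mu)\pi(x')\phi\rangle$ vanishes unless $\mu+x'-x\in L$, which forces $x=x'$ and $\mu\in L$.

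If $\mu\in L$, then $\mu\in P^\circ$, so $e(\mu,\cdot)$ is a nontrivial character of $\Xi/P$. In that case
$$\langle g,\pi(\mu)g\rangle=\sum_{x\in J}\overline{e(\mu,x)}=0.$$
Thus $\langle g,\pi(\mu)g\rangle=0$ for all nonzero $\mu\in\Delta^\circ$, and (F3) gives the claim. ∎

## 4. A matrix Zak transform

In Sections 4–6 we assume $n=n(\Delta)<\infty$. We first construct a coordinate-free version of the Zibulski–Zeevi transform [ZZ].

The group $R=\Delta\cap\Delta^\circ$ is a lattice. The lattice $R^\circ$ contains $\Delta+\Delta^\circ$ densely, so $R^\circ=\Delta+\Delta^\circ$. Put $r=[\Delta^\circ:R]^{1/2}$. From $n^2\operatorname{vol}\Delta=\operatorname{vol}R=r^2/\operatorname{vol}\Delta$ we get
$$\operatorname{vol}\Delta=r/n,\qquad n(1-\operatorname{vol}\Delta)=n-r.\tag{4.1}$$

The group $\mathbb T\pi(R)$ is abelian and $\mathbb T$ is divisible. Hence there are $\epsilon(\lambda)\in\mathbb T$ such that $\rho(\lambda)=\epsilon(\lambda)\pi(\lambda)$ is a representation of $R$. Define a continuous Hermitian form on $S_0$ by
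$$[f,h]=\sum_{\lambda\in R}\langle f,\rho(\lambda)h\rangle .$$
Then
$$[\pi(z)f,\pi(z)h]=\sum_{\lambda\in R}e(z,\lambda)\langle f,\rho(\lambda)h\rangle\tag{4.2}$$
is an absolutely convergent Fourier series on the compact group $X=\Xi/R^\circ=\widehat R$. For $f=h$ its coefficients form a positive definite function, so it is nonnegative. Its mean is $\|f\|_2^2$. The form is therefore positive semidefinite and nonzero.

Let $\mathcal M$ be the inner product space obtained by dividing $S_0$ by the null space of the form. Let $Z:S_0\to\mathcal M$ be the quotient map, and put
$$\tilde f(z)=Z\pi(z)f .$$
The function $\tilde f$ is continuous. We have $Z\rho(\lambda)=Z$, and hence
$$\widetilde{\rho(\lambda)f}(z)=e(z,\lambda)\tilde f(z)\qquad(\lambda\in R).\tag{4.3}$$
For $\mu\in R^\circ$, formula (4.2) shows that $U(\mu)Z=Z\pi(\mu)$ defines a unitary operator $U(\mu)$ on $\mathcal M$. It is scalar when $\mu\in R$.

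**Lemma 4.1.** *The numbers $n$ and $r$ are integers. One can identify $\mathcal M$ with the space of $n\times r$ matrices so that $U(\Delta)$ spans the left multiplications and $U(\Delta^\circ)$ spans the right multiplications.*

*Proof.* Use (F3) for the lattice $R^\circ$ with $g=h$, and apply $Z$. This gives
$$\sum_{\mu\in R^\circ/R}[f,\pi(\mu)h]\,U(\mu)Zh=\operatorname{vol}(R)\,[h,h]\,Zf .$$
The sum is finite. So $\mathcal M$ is finite dimensional and every nonzero vector is cyclic. That is, $U$ is irreducible.

The bicharacter $e$ is nondegenerate on $\Delta/R$. Thus the operators $U(\delta)$, for $\delta$ in a set of representatives of $\Delta/R$, are eigenvectors with distinct characters for conjugation by $U(\Delta)$. Their span is therefore a $*$-algebra of dimension $n^2$ with trivial centre, so it is $M_n(\mathbb C)$.

Likewise $U(\Delta^\circ)$ spans a copy of $M_r(\mathbb C)$. The two algebras commute and together act irreducibly. Hence $\mathcal M\cong\mathbb C^n\otimes\mathbb C^r$. ∎

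In particular, $\operatorname{rank}\tilde f(z)$ is $R^\circ$-periodic in $z$.

**Proposition 4.2.** *A function $g\in S_0$ is a frame window for $\Delta$ if and only if $\operatorname{rank}\tilde g(z)=r$ for every $z\in\Xi$.*

*Proof.* Give $X$ its Haar probability measure. By (4.2) and Parseval's identity, for $f\in S_0$,
$$\|f\|_2^2=\int_X\|\tilde f\|^2,\qquad \|C_gf\|_{\ell^2}^2=\int_XW_f,$$
where
$$W_f(z)=\sum_{\delta\in\Delta/R}|\langle\tilde f(z),U(\delta)\tilde g(z)\rangle|^2 .$$
By Lemma 4.1, the vectors $U(\delta)\tilde g(z)$ span $\mathcal M$ exactly when $\tilde g(z)$ has rank $r$. If this holds everywhere, compactness gives $A>0$ with $W_f\ge A\|\tilde f\|^2$ for all $f$. So $g$ is a frame window.

Conversely, let $A>0$ be a lower frame bound. By (4.3), replacing $f$ by a finite combination of the $\rho(\lambda)f$ multiplies $\tilde f$ by an arbitrary trigonometric polynomial $p$ on $X$. Hence
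$$\int_X|p|^2\,(W_f-A\|\tilde f\|^2)\ge0$$
for every such $p$. By continuity, $W_f\ge A\|\tilde f\|^2$ everywhere. For fixed $z$, the vector $\tilde f(z)$ can be any element of $\mathcal M$. So the vectors $U(\delta)\tilde g(z)$ span $\mathcal M$. ∎

## 5. The obstruction

The bundle obstruction goes back to [Ba, En], and higher Chern classes were used in [DLT]. The additional step here is to extract a $2d$-dimensional torus, although $X$ itself may contain no torus.

**Proposition 5.1.** *If $d\ge1$ and $\Delta$ has a frame window in $S_0$, then $n-r\ge d$.*

*Proof.* We may take the window in $\mathcal D$, say $g=\sum_{j=1}^Ng_j$ with $g_j\in\mathcal D_{\chi_j}$. Let $\chi=(\chi_1,\dots,\chi_N):L\to\mathbb T^N$. For $t\in\mathbb T^N$ put $g^t=\sum_jt_jg_j$, so that $g^{\chi(l)}=\pi(l)g$.

The identity component $T_0$ of $\chi(L)$ is a torus, and it is open in $\chi(L)$. Put $L_0=\chi^{-1}(T_0)$. Then $R\cap(V+L_0)$ is a lattice in $V+L_0$, so it projects onto a lattice $\Gamma\subset V$.

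Since $\Gamma$ is free, there is a homomorphism $\gamma\mapsto l_\gamma$ from $\Gamma$ to $L_0$ with $\gamma+l_\gamma\in R$. Since $T_0$ is a torus, the map $\gamma\mapsto\chi(l_\gamma)$ extends to a continuous homomorphism $\beta:V\to T_0$. Define the continuous function
$$\Psi(v)=Z\pi(v)g^{\beta(v)}\qquad(v\in V).$$
If $\chi(l)=\beta(v)$, then $\Psi(v)=\tilde g(v+l)$. So $\Psi$ has rank $r$ everywhere, by Proposition 4.2.

For $v=(x,\xi)\in V$ and $\gamma=(a,b)\in\Gamma$,
$$\Psi(v+\gamma)=Z\pi(\gamma+l_\gamma+v)g^{\beta(v)}=\overline{\epsilon(\gamma+l_\gamma)}\;e^{2\pi i\,a\cdot\xi}\,\Psi(v).$$
The scalar factors satisfy the cocycle identity, because $\Psi$ never vanishes. They therefore define a line bundle $\mathcal L$ on the torus $V/\Gamma$.

The formula $\nabla=\mathrm d-2\pi i\sum_jx_j\,\mathrm d\xi_j$ is compatible with these factors and defines a connection on $\mathcal L$. Hence the real first Chern class of $\mathcal L$ is
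$$\alpha=\Big[\sum_j\mathrm dx_j\wedge\mathrm d\xi_j\Big],$$
and $\alpha^d\ne0$.

Now $\Psi$ is a fibrewise injective bundle map from $(\mathcal L^*)^{\oplus r}$ to the trivial bundle of rank $n$. Its cokernel has rank $n-r$ and total Chern class $(1-\alpha)^{-r}$. The $d$-th Chern class of the cokernel is thus
$$\binom{r+d-1}{d}\alpha^d\ne0.$$
Chern classes vanish above the rank, so $n-r\ge d$. ∎

## 6. The construction

The first lemma is a multigraded form of the standard Gröbner degeneration [Ei, Chapter 15].

**Lemma 6.1.** *Let $\mathcal M=\bigoplus_{j=1}^s\mathcal M_j$ be a finite-dimensional complex vector space. Let $(\mathbb C^*)^s$ act on it by scaling the summands. Let $\Sigma\subset\mathcal M$ be a closed algebraic cone. Then there is a closed algebraic cone $\Sigma_0$ with these properties:*

- *$\Sigma_0$ is $(\mathbb C^*)^s$-invariant, and $\dim\Sigma_0=\dim\Sigma$.*
- *For each compact set $C\subset\mathcal M\setminus\Sigma_0$, there is $a\in(0,\infty)^s$ with $aC\cap\Sigma=\emptyset$.*

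*Proof.* The polynomial ring on $\mathcal M$ is $\mathbb N^s$-graded. For $P\ne0$, let $\operatorname{in}P$ be its nonzero component of lexicographically largest multidegree. Let $I$ be the homogeneous ideal of $\Sigma$. Let $I_0$ be the span of all $\operatorname{in}P$ with $P\in I$ nonzero and homogeneous.

The space $I_0$ is a multigraded ideal, since $\operatorname{in}(yP)=y\operatorname{in}P$ for every linear coordinate $y$ on a summand. In each total degree, $I_0$ is the associated graded space of $I$ for the finite filtration by multidegree. So $I$ and $I_0$ have the same Hilbert function. The zero set $\Sigma_0$ of $I_0$ therefore has the first property.

Choose $P_1,\dots,P_q\in I$ whose initial forms generate $I_0$, and let $m_i$ be the multidegree of $\operatorname{in}P_i$. Choose $w\in\mathbb N^s$ so that $m\mapsto w\cdot m$ is strictly increasing, for the lexicographic order, on the finitely many multidegrees that occur in the $P_i$. Put $a(t)=(t^{w_1},\dots,t^{w_s})$. Then
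$$t^{-w\cdot m_i}P_i(a(t)\xi)\longrightarrow(\operatorname{in}P_i)(\xi)\qquad(t\to\infty),$$
uniformly for $\xi\in C$. The function $\max_i|\operatorname{in}P_i|$ has a positive minimum on $C$. Hence $a(t)C$ misses $\Sigma$ for large $t$. ∎

We return to the space $\mathcal M$ of Section 4.

**Lemma 6.2.** *There are $\chi_1,\dots,\chi_s\in\widehat L$ such that $\mathcal M$ is the direct sum of the nonzero spaces $\mathcal M_j=Z\mathcal D_{\chi_j}$.*

*Proof.* The group $F=R^\circ\cap L$ is finite, and $U|_F$ is an ordinary representation. Let $\mathcal M_1,\dots,\mathcal M_s$ be its nonzero weight spaces.

The operators $U(\mu)$, $\mu\in R^\circ$, span $\operatorname{End}\mathcal M$. Average them over conjugation by $U(F)$. This shows that the commutant $\bigoplus_j\operatorname{End}\mathcal M_j$ of $U(F)$ is spanned by the $U(\mu)$ with $\mu\in R^\circ\cap F^\circ$.

Since $R+O$ is open, we have $F^\circ=R+O$. Therefore
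$$R^\circ\cap F^\circ=R+(R^\circ\cap O).$$
As $U(R)$ is scalar, each $\mathcal M_j$ is irreducible under $U(R^\circ\cap O)$.

For $\chi\in\widehat L$, the space $Z\mathcal D_\chi$ lies in the weight space of $\chi|_F$ and is invariant under $U(R^\circ\cap O)$. So it is either $0$ or one of the $\mathcal M_j$. Together these spaces span $Z\mathcal D$, which equals $\mathcal M$ by density. Hence every $\mathcal M_j$ occurs. ∎

**Proposition 6.3.** *If $n-r\ge d$, then $\Delta$ has a frame window in $\mathcal D$.*

*Proof.* Let $\Sigma\subset\mathcal M$ be the cone of matrices of rank less than $r$. Its complex codimension is $n-r+1\ge d+1$. Apply Lemma 6.1 to the decomposition in Lemma 6.2. The resulting set $\Sigma_0$ is a finite union of manifolds of real codimension at least $2d+2$.

Put $\Xi_0=O+R^\circ$, which is an open subgroup of finite index. Choose a compact set $B\subset V$ with $B+L+R^\circ=\Xi_0$.

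*Step 1: avoiding $\Sigma_0$ on $B$.* For each $v\in V$, the map $f\mapsto\tilde f(v)$ sends $\mathcal D_{\chi_j}$ onto $\mathcal M_j$. By compactness, there are a finite-dimensional space $E\subset\bigoplus_j\mathcal D_{\chi_j}$ and an open set $B'\supset B$ in $V$ such that this map sends $E$ onto $\mathcal M$ for every $v\in B'$. Thus
$$B'\times E\to\mathcal M,\qquad(v,f)\mapsto\tilde f(v),$$
is a smooth submersion.

The preimage of $\Sigma_0$ is a finite union of manifolds of dimension at most $\dim_{\mathbb R}E-2$. Its projection to $E$ has measure zero. So there is $f=\sum_jf_j$, with $f_j\in\mathcal D_{\chi_j}$, such that $\tilde f(B)$ misses $\Sigma_0$.

*Step 2: avoiding $\Sigma$ on $\Xi_0$.* Since $\Sigma_0$ is invariant, the compact set $C=\mathbb T^s\tilde f(B)$ also misses it. Choose $a$ as in Lemma 6.1 and put $h=\sum_ja_jf_j$. For $v\in B$ and $l\in L$,
$$\tilde h(v+l)=\sum_ja_j\chi_j(l)\tilde f_j(v)\in aC .$$
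So $\tilde h$ has rank $r$ on $B+L$. By periodicity it has rank $r$ on all of $\Xi_0$.

*Step 3: the other cosets.* Let $\lambda\in L\cap R=\Xi_0^\circ$. The operator $\rho(\lambda)$ acts on $\mathcal D_{\chi_j}$ as a scalar. This scalar is $1$, because $Z\rho(\lambda)=Z$ and $Z\mathcal D_{\chi_j}\ne0$. Thus $\rho(\lambda)h=h$. By (4.3), $\tilde h$ vanishes outside $\Xi_0^{\circ\circ}=\Xi_0$.

Let $J$ be a set of representatives of $\Xi/\Xi_0$, and put $g=\sum_{x\in J}\pi(-x)h$. Then
$$\tilde g(z)=\sum_{x\in J}\sigma(z,-x)\,\tilde h(z-x).$$
Exactly one term is nonzero, and that term has rank $r$. Proposition 4.2 finishes the proof. ∎

## 7. The case $n(\Delta)=\infty$

Let $A_\theta$ be the noncommutative torus of a real skew-symmetric matrix $\theta$, and let $\tau_\theta$ be its canonical faithful trace. We use the following consequence of Rieffel's positivity and cancellation theorems [Ri, Theorems 6.1 and 7.1].

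**Rieffel's theorem.** *Suppose that $\theta$ has an irrational entry. If $p,p'$ are projections in matrix algebras over $A_\theta$ and $(\operatorname{Tr}\otimes\tau_\theta)(p)<(\operatorname{Tr}\otimes\tau_\theta)(p')$, then $p$ is equivalent to a subprojection of $p'$.*

The next proof follows the method of [JLu, BEV], with an extra step to handle torsion.

**Lemma 7.1.** *If $\Delta$ is finitely generated, $n(\Delta)=\infty$ and $\operatorname{vol}\Delta<1$, then $\Delta$ has a frame window in $S_0$.*

*Proof. Step 1: Parseval windows.* By (F3), the frame operator of $\pi(z)\phi$ is
$$\frac1{\operatorname{vol}\Delta}\sum_{\mu\in\Delta^\circ}e(z,\mu)\langle\phi,\pi(\mu)\phi\rangle\pi(\mu).$$
Its coefficient sequence depends continuously on $z\in\Xi/\Delta$ in $\ell^1(\Delta^\circ)$. The mean of this sequence over $\Xi/\Delta$ is a positive multiple of $1_{\{0\}}$.

Approximate the mean by a finite convex combination and rescale. We obtain $h_1,\dots,h_N\in S_0$ such that
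$$S=\sum_iC_{h_i}^*C_{h_i}=I-\sum_{\mu\in\Delta^\circ}b_\mu\pi(\mu),\qquad\|b\|_1<1 .$$
The binomial series shows that $S^{-1/2}$ preserves $S_0$ and commutes with $\pi(\Delta)$. So the functions $g_i=S^{-1/2}h_i\in S_0$ satisfy $\sum_iC_{g_i}^*C_{g_i}=I$.

Coefficients in an $\ell^1$ expansion $\sum b_\mu\pi(\mu)$ are unique, as one sees by conjugating with $\pi(z)$ and taking Fourier coefficients on $\Xi/\Delta$. Hence (F3) gives
$$\sum_i\langle g_i,\pi(\mu)g_i\rangle=\operatorname{vol}(\Delta)\,1_{\{0\}}(\mu)\qquad(\mu\in\Delta^\circ).\tag{7.1}$$

*Step 2: a projection and its traces.* For $\mu\in\Delta$, define a unitary on $\ell^2(\Delta)$ by
$$(u_\mu a)(\delta)=\overline{\sigma(\delta,\mu)}\,a(\delta+\mu).$$
Let $\mathfrak A$ be the $C^*$-algebra generated by these unitaries. Direct computation gives, for $g,h\in S_0$,
$$u_\mu u_\nu=\overline{\sigma(\mu,\nu)}u_{\mu+\nu},\qquad u_\mu C_g=C_{\pi(\mu)g},\qquad C_gC_h^*=\sum_{\mu\in\Delta}\langle\pi(\mu)h,g\rangle u_\mu .$$
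The column $C=(C_{g_i})_i$ is an isometry, so $p=CC^*$ is a projection in $M_N(\mathfrak A)$.

If $\mu\notin\Delta^\circ$, then $u_\mu$ is unitarily conjugate to $\zeta u_\mu$ for some scalar $\zeta\ne1$. So every tracial state $\tau$ of $\mathfrak A$ vanishes on it. With (7.1), this gives
$$(\operatorname{Tr}\otimes\tau)(p)=\operatorname{vol}\Delta<1\quad\text{for every tracial state }\tau.\tag{7.2}$$

*Step 3: the structure of $\mathfrak A$.* Some value of $e$ on $\Delta\times\Delta$ has infinite order. Otherwise finite generation would give $m\Delta\subset\Delta^\circ$ for some $m\ge1$, and $n(\Delta)$ would be finite.

Let $F$ be maximal among the finite subgroups of $\Delta$ on which $e$ is trivial. The group $\Delta_2=\Delta\cap F^\circ$ has finite index $b$ in $\Delta$. By maximality, its torsion subgroup is $F$. Write $\Delta_2=F\oplus\Delta_3$ with $\Delta_3$ free. Since $\Delta_3$ has finite index, $e$ still takes a value of infinite order on it.

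Rescale the $u_\mu$, $\mu\in F$, to an ordinary representation, and let $q_\psi$ $(\psi\in\widehat F)$ be its spectral projections. Conjugation by $u_\delta$ translates the index $\psi$. This translation is trivial exactly when $\delta\in\Delta_2$. So the sums over orbits are central projections. It follows that $\mathfrak A$ is a finite direct sum of algebras $M_b(q\mathfrak Aq)$, with one $q=q_\psi$ from each orbit.

We have $qu_\delta q=0$ for $\delta\notin\Delta_2$, and $qu_\mu\in\mathbb Cq$ for $\mu\in F$. Therefore $q\mathfrak Aq$ is generated by its unitaries $qu_\mu$, $\mu\in\Delta_3$. It is thus a quotient of some $A_\theta$ in which $\theta$ has an irrational entry.

The vector state at $1_{\{0\}}$ takes the value $1/\#F$ at $q$, and it vanishes at $qu_\mu$ for $0\ne\mu\in\Delta_3$. So the faithful trace $\tau_\theta$ factors through this quotient. Hence $q\mathfrak Aq\cong A_\theta$.

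*Step 4: the window.* Apply Rieffel's theorem in each summand, using (7.2). We obtain a row $w\in M_{1\times N}(\mathfrak A)$ with $w^*w=p$. Then $wC$ is an isometry.

Choose a row $w'$ with $\|w-w'\|<1$ whose entries are finite combinations of the $u_\mu$. Then $w'C$ is bounded below. It equals $C_g$ for a finite combination $g$ of the functions $\pi(\mu)g_i$. This $g$ is a frame window in $S_0$. ∎

**Proposition 7.2.** *If $n(\Delta)=\infty$ and $\operatorname{vol}\Delta<1$, then $\Delta$ has a frame window in $\mathcal D$.*

*Proof.* We pass to a subquotient of $G$ in which the lattice is finitely generated.

Choose an integer $m\ge1$ with $m(1-\operatorname{vol}\Delta)\ge d$. Choose a finite set $J\subset\Xi$ that contains:

- representatives of $\Xi/(\Delta+O)$ and of $\Xi/(\Delta^\circ+O)$;
- $m^2$ elements of $\Delta$ that are distinct modulo $\Delta\cap\Delta^\circ$;
- for each pair $\delta\ne\delta'$ of these elements, some $\nu\in\Delta$ with $e(\delta-\delta',\nu)\ne1$.

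Let $G_1\subset G$ be generated by $\mathbb R^d\times K$ and the first coordinates of $J$. Let $N_1\subset\widehat G$ be generated by $\mathbb R^d\times K^\perp$ and the second coordinates. Put $\Xi_1=G_1\times N_1$ and $K_1=N_1^\perp\subset K$. Then $\Xi_1$ is open, $\Xi_1/O$ is finitely generated, and $\Xi_1^\circ=K_1\times G_1^\perp\subset L$.

The group $G'=G_1/K_1$ has the form $\mathbb R^d\times H'$, where $H'$ has the compact open subgroup $K/K_1$. Its phase space is $\Xi'=\Xi_1/\Xi_1^\circ$. The measure on $\Xi'$ is the push-forward of the measure on $\Xi_1$, since both give mass $1$ to the image of $[0,1]^{2d}\times L$.

Put $\Delta_1=\Delta\cap\Xi_1$. This group is finitely generated, because $\Delta\cap O$ and $\Xi_1/O$ are. We have
$$\Delta\cap\Xi_1^\circ=(\Delta^\circ+\Xi_1)^\circ=0.$$
So $\Delta_1$ maps isomorphically onto a lattice $\Delta'\subset\Xi'$, and this map preserves $e$. Since $\Delta+\Xi_1=\Xi$, formula (2.1) gives $\operatorname{vol}\Delta'=\operatorname{vol}\Delta$. The choice of $J$ gives $n(\Delta')\ge m$.

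Therefore $\Delta'$ has a frame window $g\in\mathcal D(G')$. This follows from Proposition 6.3 and (4.1) if $n(\Delta')<\infty$, and from Lemma 7.1 otherwise.

Identify $L^2(G')$ with the space $\mathcal H_1\subset L^2(G)$ of $K_1$-invariant functions supported in $G_1$. This is the fixed space of $\pi(\Xi_1^\circ)$. On it, $\pi(\Xi_1)$ acts by the time-frequency shifts of $G'$. So $g\in\mathcal D(G)$, and $\pi(\Delta_1)g$ is a frame for $\mathcal H_1$.

The dual of the compact group $\Xi_1^\circ$ is $\Xi/\Xi_1=\Delta/\Delta_1$. The decomposition of $L^2(G)$ into weight spaces for this group is therefore
$$L^2(G)=\bigoplus_{\delta\in\Delta/\Delta_1}\pi(\delta)\mathcal H_1 .$$
Hence $\pi(\Delta)g$ is a frame for $L^2(G)$, with the same bounds. ∎

## 8. Proofs of Theorem A and the Corollary

*Proof of Theorem A.* We have seen that (1) and (2) are equivalent. First let $k=1$.

Assume (1). Then $\operatorname{vol}\Delta\le1$ by the density theorem [JLe], and $\operatorname{vol}\Delta<1$ if $d\ge1$ by [EJLO]. (Both facts also follow from Section 9.) This proves (3) when $d=0$ or $n(\Delta)=\infty$. In the remaining case, (3) follows from Proposition 5.1 and (4.1).

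Conversely, assume (3). If $d=0$, use Proposition 3.1. If $n(\Delta)<\infty$, use Proposition 6.3. In the remaining case $\operatorname{vol}\Delta<1$, and Proposition 7.2 applies.

For general $k$, let $\mathsf C_k$ be the cyclic group of order $k$, and put
$$G'=G\times\mathsf C_k,\qquad\Delta'=\Delta\times(\mathsf C_k\times\widehat{\mathsf C_k}).$$
Then $G'$ has the same $d$, and $S_0(G')=S_0(G)^k$. Also $\operatorname{vol}\Delta'=\operatorname{vol}\Delta/k$ and $n(\Delta')=k\,n(\Delta)$. For $f=(f_i)$ and $g=(g_j)$, Parseval's identity on $\mathsf C_k$ gives
$$\sum_{\delta'\in\Delta'}|\langle f,\pi(\delta')g\rangle|^2=k\sum_{i,j}\sum_{\delta\in\Delta}|\langle f_i,\pi(\delta)g_j\rangle|^2 .$$
So $g$ is a frame window for $\Delta'$ exactly when $g_1,\dots,g_k$ are frame windows for $\Delta$. Condition (3) for $(\Delta',1)$ is the same as condition (3) for $(\Delta,k)$. ∎

*Proof of the Corollary.* (a) The lattice $\Lambda\times\Lambda^\perp$ equals its adjoint, so it has $n=1$ and covolume $1$. By Theorem A it needs exactly $d+1$ windows.

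By [En], the Zak transform maps $S_0(G)$ onto a uniformly dense space of continuous sections of $E_{G,\Lambda}$. Moreover, functions in $S_0(G)$ are frame windows exactly when their transforms have no common zero. Having no common zero is an open condition, since the base space is compact. This proves (a).

(b) This is Proposition 3.1, because a Parseval frame of unit vectors is an orthonormal basis.

(c) When $n(\Delta)$ is finite, $n(\Delta)(1-\operatorname{vol}\Delta)=n-r$ is an integer. So for $d=k=1$, condition (3) always means $\operatorname{vol}\Delta<1$.

(d) Here $G\cong\mathbb A_{\mathbb Q}^d$ and $\Xi\cong\mathbb A_{\mathbb Q}^{2d}$. By the product formula, multiplication by a positive integer $m$ is a measure-preserving automorphism of $\Xi$. Thus $m\Delta\subset\Delta$ have the same covolume, and so they are equal.

Every lattice is therefore divisible, and so has no proper subgroup of finite index. If $n(\Delta)<\infty$, it follows that $\Delta=\Delta\cap\Delta^\circ=\Delta^\circ$. Now apply Theorem A. ∎

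## 9. Arbitrary point sets: proof of Theorem B

As in [FK, AFK], we show that a frame survives a small dilation, and then apply the non-strict density inequality. We prove stability by the familiar device of localizing an operator to translates of a Følner set.

We use the Følner property in this form. For every compact set $Q\ni0$ and every $\varepsilon>0$, there is a compact set $F$ with $0<|F+Q|\le(1+\varepsilon)|F|$. Such an $F$ satisfies $|F\cap(F+u)|\ge(1-\varepsilon)|F|$ for all $u\in Q$.

Let $g\in S_0$ be a frame window for $Y$, with lower frame bound $A$. Write $\phi_x=\pi(x)\phi$. The map $\mathcal Vf(x)=\langle f,\phi_x\rangle$ is an isometry from $L^2(G)$ into $L^2(\Xi)$. Let $\alpha_t$ be the automorphism of $\Xi$ that multiplies the $V$-coordinate by $t$.

**Step 1: uniform estimates.** Put $Q_0=[-1,1]^{2d}\times L$. Testing the upper frame bound on the functions $\pi(z)g$ shows that
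$$m=\sup_z\#(Y\cap(z+Q_0))<\infty .$$
Let $\mathcal Y$ be the class of all sets that satisfy this same bound. It is invariant under translations and under $\alpha_t$ for $t\ge1$.

Put $\vartheta(z)=|\langle\pi(z)g,\phi\rangle|$ and $\vartheta^*(z)=\sup_{q\in Q_0}\vartheta(z+q)$. Both are bounded, and $\vartheta$ is integrable because $g\in S_0$. The reproducing formula gives $\vartheta\le\vartheta*\vartheta_0$, where
$$\vartheta_0(v,w)=|\langle\pi(v,w)\phi,\phi\rangle|=e^{-\pi|v|^2/2}1_L(w).$$
Hence $\vartheta^*$ is integrable too.

For $u\in\gamma+Q_0$ we have $\vartheta(\gamma-x)\le\vartheta^*(u-x)$. Integrating over $u$ and summing over $\gamma$ gives two estimates, both uniform in $Y'\in\mathcal Y$. First,
$$\sum_{\gamma\in Y'}\vartheta(\gamma-x)\vartheta(\gamma-y)\le\frac m{|Q_0|}\int_\Xi\vartheta^*(u-x)\vartheta^*(u-y)\,du .\tag{9.1}$$
Second, for every $\varepsilon>0$ there is a compact set $Q\ni0$ such that
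$$\sum_{\gamma\in Y'\setminus(x+Q)}\vartheta(\gamma-x)\le\varepsilon\qquad\text{for all }x\in\Xi.\tag{9.2}$$

By (9.1) and Schur's test, applied first to finite subsets, the frame operator $S_{Y'}$ of $\pi(Y')g$ is bounded. The operator $T_{Y'}=\mathcal V(S_{Y'}-A)\mathcal V^*$ on $L^2(\Xi)$ has kernel
$$k_{Y'}(x,y)=\sum_{\gamma\in Y'}\langle\phi_y,\pi(\gamma)g\rangle\langle\pi(\gamma)g,\phi_x\rangle-A\langle\phi_y,\phi_x\rangle .$$
By (9.1), $|k_{Y'}(x,y)|\le\Theta(x-y)$ for some $\Theta\in L^1(\Xi)$ that does not depend on $Y'\in\mathcal Y$.

**Step 2: $\pi(\alpha_tY)g$ is a frame for some $t>1$.** By the Følner property, choose a compact set $F$ such that
$$\int_\Xi\Theta(u)\Big(1-\frac{|F\cap(F+u)|}{|F|}\Big)du\le\frac A4 .\tag{9.3}$$

We claim that $k_{\alpha_tY'}\to k_{Y'}$ as $t\downarrow1$, uniformly on $F\times F$ and uniformly in $Y'\in\mathcal Y$. By (9.2), there is a compact set $Q'$ such that the points outside $Q'$ contribute as little as we like to either kernel on $F\times F$. It remains to consider the $\gamma\in Y'$ that lie in the compact set $\bigcup_{1\le t\le2}\alpha_t^{-1}Q'$. Their number is uniformly bounded, and $\|\pi(\alpha_t\gamma)g-\pi(\gamma)g\|_2\to0$ uniformly on that set. This proves the claim.

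If $Y'$ is a translate of $Y$, then $T_{Y'}\ge0$. By the claim, we can fix $t>1$ so that the compression of $T_{\alpha_tY'}$ to $L^2(F)$ is at least $-A/4$ for every such translate.

Put $T=T_{\alpha_tY}$. We have the covariance identity
$$k_{Y'+z}(z+x,z+y)=\sigma(z,x)\overline{\sigma(z,y)}\,k_{Y'}(x,y).$$
Since $\alpha_tY-z=\alpha_t(Y-\alpha_t^{-1}z)$, it follows that the compression of $T$ to $L^2(z+F)$ is at least $-A/4$ for every $z$. Hence the weak integral
$$T^\flat=\frac1{|F|}\int_\Xi1_{z+F}\,T\,1_{z+F}\,dz$$
satisfies $T^\flat\ge-A/4$.

The kernel of $T^\flat$ is the kernel of $T$ multiplied by $|F\cap(F+x-y)|/|F|$. By (9.3) and Schur's test, $\|T-T^\flat\|\le A/4$. Thus $T\ge-A/2$, and
$$S_{\alpha_tY}=A+\mathcal V^*T\mathcal V\ge A/2 .$$

**Step 3: the non-strict inequality.** This is the argument of Ramanathan and Steger [RS], and it is valid for every $d\ge0$.

Let $Y'\in\mathcal Y$ be such that $\pi(Y')g$ is a frame. Let $A'$ be its lower bound and $(h_\gamma)$ its canonical dual frame. Given $\varepsilon>0$, take $Q$ as in (9.2), and a compact set $F$ with $0<|F+Q|\le(1+\varepsilon)|F|$. Fix $z$, and let $P$ be the orthogonal projection onto the span of those $h_\gamma$ with $\gamma\in z+F+Q$.

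The expansion $\phi_x=\sum_\gamma\langle\phi_x,\pi(\gamma)g\rangle h_\gamma$ and (9.2) give $\|(I-P)\phi_x\|_2^2\le\varepsilon^2/A'$ for all $x\in z+F$. Therefore
$$\#\big(Y'\cap(z+F+Q)\big)\ge\operatorname{rank}P=\int_\Xi\|P\phi_x\|_2^2\,dx\ge(1-\varepsilon^2/A')\,|F| .$$
Dividing by $|F+Q|$ and letting $\varepsilon\to0$ gives $D^-(Y')\ge1$.

Apply this to $Y'=\alpha_tY$. Since $\alpha_t$ multiplies Haar measure by $t^{2d}$ and $d\ge1$,
$$D^-(Y)=t^{2d}D^-(\alpha_tY)\ge t^{2d}>1 .\qquad∎$$

## References

- [AFK] G. Ascensi, H. G. Feichtinger, N. Kaiblinger, *Dilation of the Weyl symbol and Balian–Low theorem*, Trans. Amer. Math. Soc. 366 (2014).
- [Ba] R. Balan, *Topological obstructions to localization results*, Proc. SPIE 4478 (2001).
- [BEV] E. Bédos, U. Enstad, J. T. van Velthoven, *Smooth lattice orbits of nilpotent groups and strict comparison of projections*, J. Funct. Anal. 283 (2022).
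- [CKP] A. Caragea, M. N. Kolountzakis, G. Pfander, *Tilings, packings, and the existence of Schwartz-class Gabor windows*, arXiv:2608.06679.
- [CP] A. Caragea, G. Pfander, *Schwartz-class Gabor windows and the Balian–Low classification*, arXiv:2609.06255.
- [DLT] J. de Dios Pont, L. Liehr, M. A. Taylor, *On the existence problem of regular Gabor frames*, arXiv:2606.26052.
- [Ei] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
- [En] U. Enstad, *The Balian–Low theorem for locally compact abelian groups and vector bundles*, J. Math. Pures Appl. 139 (2020); arXiv:1905.06827.
- [EJLO] U. Enstad, M. S. Jakobsen, F. Luef, T. Omland, *Deformations and Balian–Low theorems for Gabor frames on the adeles*, Adv. Math. 410 (2022); arXiv:2001.07080.
- [ETV] U. Enstad, H. Thiel, E. Vilalta, *Criteria for the existence of Schwartz Gabor frames over rational lattices*, Int. Math. Res. Not. 2025, no. 5.
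- [EV] U. Enstad, J. T. van Velthoven, *A Balian–Low theorem for nilpotent Lie groups*, arXiv:2610.03200.
- [FK] H. G. Feichtinger, N. Kaiblinger, *Varying the time-frequency lattice of Gabor frames*, Trans. Amer. Math. Soc. 356 (2004).
- [Gr] K. Gröchenig, *Aspects of Gabor analysis on locally compact abelian groups*, in *Gabor Analysis and Algorithms*, Birkhäuser, 1998.
- [GOR] K. Gröchenig, J. Ortega-Cerdà, J. L. Romero, *Deformation of Gabor systems*, Adv. Math. 277 (2015).
- [GRRV] K. Gröchenig, J. L. Romero, D. Rottensteiner, J. T. van Velthoven, *Balian–Low type theorems on homogeneous groups*, Anal. Math. 46 (2020).
- [HW] D. Han, Y. Wang, *Lattice tiling and the Weyl–Heisenberg frames*, Geom. Funct. Anal. 11 (2001).
- [Ja] M. S. Jakobsen, *On a (no longer) new Segal algebra: a review of the Feichtinger algebra*, J. Fourier Anal. Appl. 24 (2018).
- [JLe] M. S. Jakobsen, J. Lemvig, *Density and duality theorems for regular Gabor frames*, J. Funct. Anal. 270 (2016).
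- [JLu] M. S. Jakobsen, F. Luef, *Duality of Gabor frames and Heisenberg modules*, J. Noncommut. Geom. 14 (2020).
- [KK] E. Kaniuth, G. Kutyniok, *Zeros of the Zak transform on locally compact abelian groups*, Proc. Amer. Math. Soc. 126 (1998).
- [RS] J. Ramanathan, T. Steger, *Incompleteness of sparse coherent states*, Appl. Comput. Harmon. Anal. 2 (1995).
- [Ri] M. A. Rieffel, *Projective modules over higher-dimensional non-commutative tori*, Canad. J. Math. 40 (1988).
- [ZZ] M. Zibulski, Y. Y. Zeevi, *Analysis of multiwindow Gabor-type schemes by frame methods*, Appl. Comput. Harmon. Anal. 4 (1997).
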